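# A short proof of redshift for iterated topological Hochschild homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zha proved that the $T^n$-homotopy fixed points of the $n$-fold iterated topological Hochschild homology of $\mathbb F_p$, $\mathbb Z$ and $j_p$ have heights $n-1$, $n$ and $n+1$. We give one short proof for all three rings and all primes. The main observation is that THH relative to a suitable Wilson space preserves the class of $\mathbb E_\infty$-$MU$-algebras with polynomial homotopy. The lower bound then follows from a Laplace expansion and a parity argument.

## 1. Introduction

Fix a prime $p$ and let $T$ be the circle group. For an $\mathbb E_\infty$-ring $E$, the $n$-fold iterated THH is $T^n\otimes E$, the free $\mathbb E_\infty$-ring with $T^n$-action on $E$. The *height* of $E$ is $\sup\{m\ge -1: K(m)\otimes E\ne0\}$, where $K(-1)=\mathbb S$ and $K(0)=\mathbb Q$. Let $j_p$ be the $p$-complete connective image-of-$J$ spectrum.

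**Theorem 1** (Zha [Z1, Theorems 1.1–1.3]). *For every prime $p$ and every $n\ge1$, the rings*
$$(T^n\otimes \mathbb F_p)^{hT^n},\qquad (T^n\otimes \mathbb Z)^{hT^n},\qquad (T^n\otimes j_p)^{hT^n}$$
*have heights $n-1$, $n$ and $n+1$, respectively.*

### Previous results

Following Rognes, Veen [V] showed that $v_{n-1}$ is nonzero in the connective Morava $K$-theory of the first ring when $p\geq5$ and $n\le p$, or $p=3$ and $n\le2$. Fang [F] proved an analogue for $j_p$ and recorded the upper bound on the height, which follows from algebraic $K$-theory.

The difficulty in Theorem 1 is the lower bound, first proved in [Z1]. The sequel [Z2] determines the height for all connective $p$-local $\mathbb E_\infty$-rings. It quotes [Z1] for $\mathbb F_p$ and elaborates the same method at positive heights. We do not reprove that extension. We know of no other proof of Theorem 1.

### What is new

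We keep Zha's construction, which maps $T^n\otimes E$ to an even ring $A_n$ by repeatedly taking THH relative to Wilson spaces. Like Zha, we detect the classes $v_j$ by a lemma of Hahn and Wilson [HW]. We replace the analysis of $A_n$, which is the bulk of [Z1], by three short steps.

1. **The ring $\pi_*A_n$ is polynomial** (Proposition 4). This follows from Borel's theorem on Hopf algebras, because the double delooping of a Wilson space is again a Wilson space. It removes the presentations by infinite regular sequences that are carried through the induction in [Z1, 3.1–3.3] and [Z2, §3].
2. **Only one determinant has to be nonzero**, and expansion along its last row shows that it is. No formula for its entries is needed. This removes the power-operation identity, the freeness theorem and the monomial-order argument [Z1, 2.3, 3.4, 4.1].
3. **Evenness of a single quotient detects the height** (Lemma 5). This removes the lifting of regular sequences through complete filtrations [Z1, 4.2–4.3].

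The argument applies directly to $\mathbb F_p$, so the reduction through the cyclotomic Frobenius and the Tate construction [Z1, 2.1–2.2] is also unnecessary.

Step 1 is modelled on the Polynomial THH theorem of [HW], where the base is $MU$. The comparison with $\mathbb F_p$ in its proof comes from there. A Moore determinant is inverted in [Z2, §4] within a longer regular-sequence argument. Step 3 is a Bockstein argument of a familiar kind.

## 2. Standard material

Write $k=\mathbb F_p$ and $M=MU^\wedge_p$. An *algebra* is an $\mathbb E_\infty$-$M$-algebra, and groups act on algebras by algebra maps. A spectrum is *even* if its odd homotopy groups vanish.

Put $v_0=p$. Let $v_1,v_2,\dots$ be any polynomial generators of $\pi_*BP\subset\pi_*M$, with $|v_j|=2p^j-2$. They are part of a system of polynomial generators of $\pi_*M$ over $\mathbb Z_p$.

Call an algebra $A$ **polynomial** if $\pi_*A$ is a polynomial ring over $\mathbb Z_p$ or over $k$, on generators of positive even degree, finitely many in each degree. Such an algebra has a unique augmentation $A\to k$. By Nakayama's lemma, homogeneous elements of a connective free $\pi_*A$-module of finite type form a basis, or part of one, if they do so after applying $-\otimes_{\pi_*A}k$.

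We use three classical theorems.

* **Bökstedt** (see [NS, Theorem IV.4.4]): $\pi_*\mathrm{THH}(k)=k[\mu]$ with $|\mu|=2$.
* **Wilson** [W, Theorem 3.3]: for $i\ge1$, the ring $H_*(\Omega^\infty\Sigma^{2i}MU;\mathbb Z)$ is polynomial on generators of even degree.
* **Borel** (see [MM, Theorem 7.11]): a connected graded commutative Hopf algebra of finite type over $k$ is, as a ring, a tensor product of $k$-algebras on one generator. In particular, it is polynomial if it is a domain.

### Torus actions

Let $A$ be an even algebra with $T$-action. Then $A^{hT}$ is even, by the homotopy fixed point spectral sequence. The complex orientation $t$ gives a cofibre sequence
$$\Sigma^{-2}A^{hT}\xrightarrow{\ t\ }A^{hT}\longrightarrow A.$$
If $x\in\pi_*M$ maps to zero in $\pi_*A$, then $x=tz$ for a unique $z\in\pi_*A^{hT}$. Let $\partial x\in\pi_{|x|+2}A$ be the image of $z$. This class is natural for equivariant maps of even algebras.

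Now let $T^n$ act on $A$. Taking one circle at a time shows that $A^{hT^n}$ is even, and that the orientation classes $t_1,\dots,t_n$ form a regular sequence in $\pi_*A^{hT^n}$ with quotient $\pi_*A$. So for $x$ as above we can write
$$x=\sum_{i=1}^n t_iz_i\ \text{ in }\pi_*A^{hT^n},\qquad\text{and then}\quad z_i\mapsto\partial_ix\in\pi_*A. \tag{1}$$
Here $\partial_i$ is $\partial$ for the $i$-th circle. The second assertion follows by restricting to that circle.

### Wilson algebras

Let $w$ be a possibly empty sum of spectra $\Sigma^{2i}MU$ with $i\geq1$, each $i$ occurring finitely often. Put $W=\Omega^\infty w$. We call
$$S=M[W]=M\otimes\Sigma^\infty_+W$$
a *Wilson algebra*. By Wilson's theorem and the Atiyah–Hirzebruch spectral sequence, $S$ is polynomial and $\pi_*S$ is a polynomial ring over $\pi_*M$.

**Lemma 2** ([HRW, §3.1]). *Let $B$ be an even algebra. Let $b_\alpha\in\pi_*B$ be elements of positive even degree, finitely many in each degree. Then there is an algebra map $S\to B$ from a Wilson algebra whose image on homotopy contains every $b_\alpha$.*

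*Proof.* Regard $b_\alpha$ as a map $\Sigma^{|b_\alpha|}\mathbb S\to gl_1B$. It extends over $\Sigma^{|b_\alpha|}MU$, since $MU$ has even cells and $gl_1B$ is even. The sum $w\to gl_1B$ of these extensions is adjoint to the required map $M[W]\to B$. ∎

### The bar spectral sequence

Let $S\to A$ be a map from a Wilson algebra to a polynomial algebra. Assume that it is surjective on homotopy, with kernel $I\subset\pi_*S$.

Lifts of the polynomial generators of $\pi_*A$ are linearly independent modulo $p$ and decomposables. Hence they extend to a system of polynomial generators of $\pi_*S$. Subtracting polynomials in the lifts, we may assume that the remaining generators lie in $I$. Let $Y$ consist of $p$ and all these generators. Then $Y$ is a regular sequence generating $\mathfrak m=\ker(\pi_*S\to k)$, and $I$ is generated by a subset $F\subset Y$.

The Künneth spectral sequence now gives
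$$\pi_*(A\otimes_SA)=\Lambda_{\pi_*A}(\sigma f:f\in F),\qquad|\sigma f|=|f|+1.$$
Indeed, its $E^2$-term is this exterior algebra, whose generators lie in filtration $1$ and therefore survive. The square $(\sigma f)^2$ has even degree and filtration at most $1$, so it lies in $\pi_*A$. Applying the multiplication $A\otimes_SA\to A$ shows that it is zero.

The spectral sequence for $\mathrm{THH}(A/S)=A\otimes_{A\otimes_SA}A$ therefore starts from a divided power algebra concentrated in even degrees, and collapses. We obtain a filtration, natural in $A$ and finite in each degree, with
$$\operatorname{gr}\pi_*\mathrm{THH}(A/S)=\Gamma_{\pi_*A}(\sigma^2f:f\in F),\qquad \operatorname{gr}_1=\Sigma^2 I/I^2. \tag{2}$$
In particular, $\mathrm{THH}(A/S)$ is even, and its homotopy is free of finite type over $\pi_*A$.

Let $x\in\pi_*M$ map into $I$. The detection lemma [HW, Example A.2.4 and Lemma A.4.1] identifies $\partial x$, up to sign, with the double suspension $\sigma^2x$. Thus
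$$\partial x\text{ has filtration }\le1,\text{ and its class in }\operatorname{gr}_1=\Sigma^2I/I^2\text{ is }\pm x. \tag{3}$$

## 3. Relative THH preserves polynomial algebras

**Lemma 3.** *For every Wilson algebra $S=M[W]$, the ring $\pi_*\mathrm{THH}(k/S)$ is a domain.*

*Proof.* Put $X=\mathrm{THH}(k/S)=\mathrm{THH}(k)\otimes_{\mathrm{THH}(S)}S$. It is even by (2). By Bökstedt's theorem,
$$X/\mu\simeq k\otimes_{\mathrm{THH}(k)}X\simeq k\otimes_{\mathrm{THH}(S)}S\simeq\mathrm{THH}(k/(k\otimes S)).$$
The Thom isomorphism is an equivalence of $\mathbb E_\infty$-$k$-algebras $k\otimes S\simeq k[BU\times W]$. For a connected infinite loop space $Z$ we have $k\otimes_{k[Z]}k\simeq k[BZ]$, and hence $\mathrm{THH}(k/k[Z])\simeq k[B^2Z]$. Since $B^2BU=BSU$, we obtain an isomorphism and an inclusion of rings
$$\pi_*(X/\mu)\cong H_*(BSU\times B^2W;k)\subset H_*(BU\times B^2W;k).$$
The inclusion holds because $BSU$ is a retract of $BU$ as a space. The last ring is polynomial on even generators, by Wilson's theorem applied to $B^2W=\Omega^\infty\Sigma^2w$.

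So $X$ and $X/\mu$ are both even. It follows that $\mu$ is a nonzerodivisor and that $(\pi_*X)/\mu=\pi_*(X/\mu)$ is a domain. Since $X$ is connective, every nonzero homogeneous element of $\pi_*X$ has the form $\mu^ra$ with $a\notin(\mu)$. A product of two such elements is nonzero. ∎

**Proposition 4.** *Let $S\to A$ be a map from a Wilson algebra to a polynomial algebra, surjective on homotopy. Put $A'=\mathrm{THH}(A/S)$.*

*(a) The algebra $A'$ is polynomial, and $\pi_*A'$ is a polynomial ring over $\pi_*A$.*

*(b) The classes $\partial v_j$, for those $j\geq0$ such that $v_j$ vanishes in $\pi_*A$, are part of a $\pi_*A$-basis of $\pi_*A'$.*

*Proof.* Since $\pi_*A'$ is free over $\pi_*A$, we may put
$$H=\pi_*A'\otimes_{\pi_*A}k=\pi_*(A'\otimes_Ak).$$
The ring $A'\otimes_Ak\simeq k\otimes_{k\otimes_SA}k$ is a suspension in augmented $\mathbb E_\infty$-$k$-algebras, hence a cogroup object. So $H$ is a connected Hopf algebra of finite type over $k$.

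The augmentation $A\to k$ induces a $T$-equivariant map $A'\to\mathrm{THH}(k/S)$, and thus a ring map
$$\phi\colon H\longrightarrow\pi_*\mathrm{THH}(k/S).$$
The filtration (2) has free quotients, so passing to its associated graded commutes with $-\otimes_{\pi_*A}k$. On associated gradeds, $\phi$ is the inclusion
$$\Gamma_k(\sigma^2f:f\in F)\subset\Gamma_k(\sigma^2y:y\in Y).$$
Hence $\phi$ is injective. By Lemma 3, $H$ is a domain, and by Borel's theorem it is polynomial. Lift its generators to $\pi_*A'$. By Nakayama's lemma, the monomials in the lifts form a $\pi_*A$-basis. This proves (a).

Each $v_j$ is nonzero in $\mathfrak m/\mathfrak m^2$, being $p$ or a polynomial generator of $\pi_*S$. By naturality of $\partial$ and by (3) applied to $S\to k$, we get $\phi(\partial v_j)\ne0$. So the classes in (b) are nonzero in $H$. They have distinct degrees $2p^j$, so they are linearly independent there. Nakayama's lemma gives (b). ∎

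## 4. The lower bound

Quotients of spectra by the $v_j$ are iterated cofibres in $M$-modules. The spectrum
$$Q_m=M/(v_0,\dots,v_{m-1})[v_m^{-1}]$$
has the Bousfield class of $K(m)$. For $m=0$ this is clear. For $m\geq1$, it is a sum of suspensions of $B(m)=v_m^{-1}BP/(v_0,\dots,v_{m-1})$, which is Bousfield equivalent to $K(m)$ by a theorem of Johnson and Wilson [R, Theorem 2.1].

**Lemma 5.** *Let $C$ be an algebra and $m\geq 0$. If $C/(v_0,\dots,v_m)$ is even and nonzero, then $K(m)\otimes C\ne0$.*

*Proof.* Put $N=C/(v_0,\dots,v_{m-1})$ and suppose that $K(m)\otimes C=0$. Then $Q_m\otimes C=0$, so the bar construction gives $N[v_m^{-1}]=Q_m\otimes_MC=0$. As $N$ is a compact $C$-module, some power of $v_m$ acts on it by zero.

Since $N/v_m$ is even, the long exact sequence shows that $v_m$ is injective on $\pi_{\rm even}N$ and surjective on $\pi_{\rm odd}N$. A nilpotent endomorphism of a nonzero group is neither injective nor surjective. Hence $N=0$, contradicting $N/v_m\ne0$. ∎

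**Theorem 6.** *Let $R$ be a polynomial algebra and $h\ge-1$. Suppose that $v_0,\dots,v_h$ is a regular sequence in $\pi_*R$ and that $v_j$ vanishes in $\pi_*R$ for $j>h$. Then for every $n\ge1$,*
$$K(h+n)\otimes(T^n\otimes R)^{hT^n}\ne0.$$

*Proof.* **Step 1: the tower.** We construct polynomial algebras $R=A_0\to A_1\to\cdots$ with $T^n$ acting on $A_n$.

Given $A_{n-1}$, lift its polynomial generators to the even algebra $A_{n-1}^{hT^{n-1}}$. Lemma 2 gives a Wilson algebra $S$ and a map $S\to A_{n-1}^{hT^{n-1}}$ such that $\pi_*S\to\pi_*A_{n-1}$ is surjective. This map makes $A_{n-1}$ an $S$-algebra with $T^{n-1}$-action. Hence
$$A_n=\mathrm{THH}(A_{n-1}/S)$$
has an action of $T^{n-1}\times T$, and $A_{n-1}\to A_n$ is $T^{n-1}$-equivariant.

By Proposition 4(a), $A_n$ is polynomial and $\pi_*A_n$ is a polynomial ring over $\pi_*R$. In particular, $P_n=\pi_*A_n\otimes_{\pi_*R}k$ is a domain.

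**Step 2: the determinant.** We claim that
$$D_n=\det(\partial_iv_{h+j})_{1\le i,j\le n}\in\pi_*A_n$$
is nonzero in $P_n$. We argue by induction, starting from $D_0=1$.

By naturality, the rows with $i<n$ come from $\pi_*A_{n-1}$. Expansion along the last row therefore gives, in $P_n$,
$$D_n=\sum_{j=1}^nc_j\,\partial_nv_{h+j},\qquad c_j\in P_{n-1},\qquad c_n=D_{n-1}\ne0.$$
By Proposition 4(b), the classes $\partial_nv_{h+j}$ are part of a $P_{n-1}$-basis of $P_n$. This proves the claim. As $P_n$ is a domain, $P_n[D_n^{-1}]\ne0$.

**Step 3: the even quotient.** By (1), there are homogeneous elements $z_{ij}\in\pi_*A_n^{hT^n}$ with
$$v_{h+j}=\sum_{i=1}^nt_iz_{ij}\qquad(1\le j\le n),$$
and $\delta=\det(z_{ij})$ lifts $D_n$. Put $C=A_n^{hT^n}[\delta^{-1}]$.

Over $\pi_*C$ the matrix $(z_{ij})$ is invertible. So the Koszul complex of $v_{h+1},\dots,v_{h+n}$ is isomorphic to that of $t_1,\dots,t_n$, which is a resolution of $(\pi_*A_n)[D_n^{-1}]$. This ring is flat over $\pi_*R$, where $v_0,\dots,v_h$ is regular. Thus the Koszul homology of $v_0,\dots,v_{h+n}$ on $\pi_*C$ is concentrated in homological degree zero. The Künneth spectral sequence gives
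$$\pi_*\big(C/(v_0,\dots,v_{h+n})\big)\cong(\pi_*A_n)[D_n^{-1}]/(v_0,\dots,v_h).$$
The right side is concentrated in even degrees. It is nonzero, since it surjects onto $P_n[D_n^{-1}]$. By Lemma 5, $K(h+n)\otimes C\ne0$.

Finally, by freeness, $R\to A_n$ extends to an equivariant $\mathbb E_\infty$-map $T^n\otimes R\to A_n$. This gives a ring map $(T^n\otimes R)^{hT^n}\to C$. A ring that receives a map from a $K(h+n)$-acyclic ring is itself $K(h+n)$-acyclic, so the theorem follows. ∎

## 5. Proof of Theorem 1

Let $(E,h)$ be $(\mathbb F_p,-1)$, $(\mathbb Z,0)$ or $(j_p,1)$. We must show that $(T^n\otimes E)^{hT^n}$ has height $h+n$.

About $j_p$ we need only that it is a connective $\mathbb E_\infty$-ring with an $\mathbb E_\infty$-map to $L_{K(1)}\mathbb S$ whose fibre is bounded above. This holds for the models used in [Z1], namely $\tau_{\ge0}L_{K(1)}\mathbb S$ for odd $p$, and
$$j_2=ko_2^{h\mathbb Z}\times_{(\tau_{\le2}ko_2)^{h\mathbb Z}}\tau_{\le2}\mathbb S_2\longrightarrow KO_2^{h\mathbb Z}=L_{K(1)}\mathbb S.$$
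It follows that $K(m)\otimes j_p=0$ for $m\geq2$, and that $j_p\to L_{K(1)}\mathbb S\to KU_p$ lifts to an $\mathbb E_\infty$-map $j_p\to ku_p$.

**Lower bound.** In the three cases, $E$ maps to $R=\mathbb F_p$, $\mathbb Z_p$ or $ku_p$. The first two satisfy the hypotheses of Theorem 6 with $h=-1$ and $h=0$.

The third is an algebra through the $\mathbb E_\infty$-orientation $MU\to MSpin^c\to ku$ [J]. We have $\pi_*ku_p=\mathbb Z_p[u]$, and $v_1$ maps to a unit multiple of $u^{p-1}$. For $j\ge2$, subtract from $v_j$ a multiple of $v_1^{(p^j-1)/(p-1)}$ so that it maps to zero. With these generators, Theorem 6 applies with $h=1$.

In each case the ring map $(T^n\otimes E)^{hT^n}\to(T^n\otimes R)^{hT^n}$ shows that its source is not $K(h+n)$-acyclic.

**Upper bound.** This is the argument of [F] and [Z1]. Write $\mathrm K$ for algebraic $K$-theory. If an $\mathbb E_\infty$-ring $X$ is $K(m)$-acyclic, then $\mathrm K(X)$ is $K(m+1)$-acyclic; for $m=0$ the hypothesis is read as $X[1/p]=0$. This is [CMNN, Theorem A] together with [LMMT, Lemma 2.3]. Our ring $E$ satisfies the hypothesis for all $m>h$. So the $n$-fold iterate $\mathrm K^{(n)}(E)$ is $K(m)$-acyclic for all $m>h+n$.

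The trace $\mathrm K(X)\to\mathrm{THH}(X)^{hT}$ is a natural $\mathbb E_\infty$-map [BGT]. For $X=T^{n-1}\otimes E$ it gives
$$\mathrm K\big(X^{hT^{n-1}}\big)\longrightarrow\mathrm K(X)^{hT^{n-1}}\longrightarrow(T^n\otimes E)^{hT^n}.$$
By induction there is an $\mathbb E_\infty$-map $\mathrm K^{(n)}(E)\to(T^n\otimes E)^{hT^n}$. Its target is therefore $K(m)$-acyclic for all $m>h+n$. ∎
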